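# Black-hole binaries with non-precessing spins: the dominant-mode amplitude at 4PN order, consistency checks, and comparison with numerical results

Claude

*Autonomous unpublished manuscript*

## Abstract

We complete the amplitude of the $(\ell=2,m=\pm2)$ gravitational-wave modes at fourth post-Newtonian (4PN) order, for quasi-circular black-hole binaries with any mass ratio and any non-precessing spins. The spin dependence of this amplitude was known fully only to 3.5PN order. The missing piece was the next-to-next-to-leading-order spin-spin term. We obtain it in closed form from the 4PN energy flux, in which every other mode is needed only to an order that is already known. We also give the corresponding term in the factorized amplitude used in effective-one-body models. It reduces to the known result for a test mass in Kerr spacetime. For equal masses and spins it has the opposite sign to the test-mass estimate used in SEOBNRv5, and is 13 times larger. The difference between the 4PN amplitude and the lower-order amplitude studied by Hannam *et al.* has the same sign and spin dependence as the 2–4% discrepancy that they found with numerical relativity.

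## I. Introduction

Searches for gravitational waves (GWs) from black-hole binaries, and measurements of the source parameters, rely on models that join a post-Newtonian (PN) inspiral to a numerical-relativity (NR) merger. The $(\ell=2,m=\pm2)$ modes carry most of the signal, so their phase and amplitude are the first quantities that a model must get right.

Hannam *et al.* [1] compared both with simulations of equal-mass spinning and unequal-mass nonspinning binaries. Their PN amplitude contained nonspinning terms to 3PN order and spin terms to 2PN order. Over the last cycles before the GW frequency reaches $M\omega=0.1$, it exceeded the NR amplitude by 2–4%.

The PN results have since advanced.

- Without spins, the phase is known to 4.5PN order and the $(2,2)$ mode to 4PN order [2].
- The spin terms in the flux and phase are known to 4PN order [3–5], as are the effects of horizon absorption [6].
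- The spin terms in the modes are known to 3.5PN order, from the work of Henry, Marsat and Khalil [7] (see also [8]).

Recent waveform models reflect this gap between phase and amplitude. They either stop at these orders or supply the 4PN spin terms of the amplitude from test-body calculations [9–12].

At 4PN order the amplitude has terms linear, quadratic and quartic in the spins. The quartic term was found by Siemonsen, Steinhoff and Vines [5]. The linear term is a tail effect, and is implicit in the factorized waveform [13–15]. The quadratic term enters at next-to-next-to-leading order (NNLO). To our knowledge it has not been given for comparable masses. It is the main result of this paper, Eq. (19).

In Sec. II we show that the total flux and the subdominant modes determine the 4PN amplitude. The underlying mode sum is standard. Effective-one-body (EOB) models use it in the opposite direction, to build the flux from the modes [13], and Messina and Nagar used it that way to predict flux coefficients [15]. Sec. III states the published results that we need, chiefly the NNLO flux of Cho, Porto and Yang [4] and the modes of Ref. [7]. We derive the amplitude in Sec. IV, check it in Sec. V, and return to the comparison of Ref. [1] in Sec. VI. The work is analytic, and we have performed no simulations.

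## II. Post-Newtonian methods

### A. Conventions

We set $G=c=1$. The black holes have masses $m_i$ and spins $S_i=m_i^2\chi_i$ along the orbital angular momentum. We define

$$
M=m_1+m_2,\quad X_i=m_i/M,\quad \nu=X_1X_2,\quad \delta=X_1-X_2,\quad a_i=X_i\chi_i,\quad a_\pm=a_1\pm a_2 ,
$$

so that $\delta^2=1-4\nu$. Terms quadratic in the spins are either even or odd under exchange of the bodies, and we abbreviate them as

$$
\langle p,q,r\rangle_+=p\,a_+^2+q\,\delta a_+a_-+r\,a_-^2,\qquad
\langle p,q,r\rangle_-=p\,\delta a_+^2+q\,a_+a_-+r\,\delta a_-^2 .
$$

At a large distance $R$ the modes of the strain are

$$
h_{\ell m}=\frac{8M\nu v^2}{R}\sqrt{\frac{\pi}{5}}\;H_{\ell m}\,e^{-im\psi},\qquad v=(M\dot\psi)^{1/3}. \tag{1}
$$

We choose the phase $\psi$ so that $A\equiv H_{22}$ is real and positive, as in Refs. [11,16]. Then $\omega=2\dot\psi$ is the measured GW frequency, and the $(2,2)$ mode is specified entirely by $\psi$ and $A(v)$. A term $v^n$ in $A$ is of $(n/2)$PN order.

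Slowly varying quantities change at the relative rate $\dot v/v=O(v^5)\dot\psi$. This has two consequences.

First, $|\Psi_{4,22}|=\omega^2|h_{22}|\,[1+O(v^{10})]$. Our result therefore applies directly to the $\Psi_4$ amplitude used in Ref. [1].

Second, $\psi$ differs from the orbital phase by $O(v^3\ln v)$, so the two frequencies differ at relative order $v^8\ln v$. This leading difference does not depend on the spins. The spin terms through $v^8$ are therefore the same functions of either frequency, and we may use published results that are written in terms of the orbital one.

### B. Mode decomposition of the flux

The energy flux at infinity is $\mathcal F=(R^2/16\pi)\sum_{\ell m}|\dot h_{\ell m}|^2$, and modes with opposite $m$ contribute equally. With $G=v^2H_{\ell m}$,

$$
\left|\frac{d}{dt}\big(Ge^{-im\psi}\big)\right|^2=m^2\dot\psi^2|G|^2-2m\dot\psi\,{\rm Im}(\bar G\dot G)+|\dot G|^2 . \tag{2}
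$$

Relative to the quadrupole flux $\mathcal F_N=\frac{32}{5}\nu^2v^{10}$, the last term is $O(v^{10})$. So is the flux in the non-oscillatory $m=0$ modes.

The middle term vanishes for the $(2,2)$ mode, because $A$ is real. Every other mode is real up to a constant phase until relative order $v^3\ln v$, and its flux is suppressed by at least $v^2$. The time derivative supplies a further $v^5$, so the middle term is $O(v^{10}\ln v)$. Hence

$$
A^2=\frac{\mathcal F}{\mathcal F_N}-\sum_{m>0}{}'\;\eta_{\ell m}+O(v^{10}\ln v),\qquad \eta_{\ell m}=\frac{m^2}{4}|H_{\ell m}|^2, \tag{3}
$$

where the prime excludes $(2,2)$.

Each $H_{\ell m}$ in the sum is $O(v)$ or smaller. Its terms through $v^7$ therefore fix $\eta_{\ell m}$ through $v^8$. Thus **the 4PN flux and the 3.5PN subdominant modes determine $A$ at 4PN order.**

Both sides of Eq. (3) refer to radiation at infinity, so the horizon flux does not appear. The tidally induced quadrupole of a hole is of order $m_i^5$ times the tidal field, which is $O(v^{10})$ relative to the orbital quadrupole. At our order, absorption only makes $m_i$ and $S_i$ drift. We use their instantaneous values and return to the drift in Sec. IV E.

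## III. Specification of the flux and the lower-order modes

### A. Total flux

Let $S=(a_++\delta a_-)/2$ and $\Sigma=-a_-$. The part of the $v^8$ coefficient of $\mathcal F/\mathcal F_N$ that is linear in the spins is [3]

$$
\begin{aligned}
F_{\rm SO}&=\pi\left[\left(-\tfrac{3485}{96}+\tfrac{13879}{72}\nu\right)S+\left(-\tfrac{7163}{672}+\tfrac{130583}{2016}\nu\right)\delta\Sigma\right]\\
&=\pi\left[\left(-\tfrac{3485}{192}+\tfrac{13879}{144}\nu\right)a_++\left(-\tfrac{10069}{1344}+\tfrac{21241}{672}\nu\right)\delta a_-\right].
\end{aligned}\tag{4}
$$

The quadratic part is given in Ref. [4]. For black holes ($\kappa_+=2$ and $\kappa_-=0$ in the notation of that paper) it is $F_{\rm SS}=c_1S^2+c_2\delta S\Sigma+c_3\Sigma^2$, with

$$
\begin{aligned}
c_1&=-\tfrac{19325}{567}+\tfrac{340}{9}\nu+108\nu^2,\\
c_2&=-\tfrac{460265}{9072}+\tfrac{8735}{72}\nu+108\nu^2,\\
c_3&=-\tfrac{105731}{9072}+\tfrac{1906777}{18144}\nu-\tfrac{22763}{144}\nu^2-108\nu^3 .
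\end{aligned}
$$

In our variables this is $\langle c_1/4,\ (c_1-c_2)/2,\ c_3+\delta^2(c_1-2c_2)/4\rangle_+$, or

$$
F_{\rm SS}=\left\langle-\tfrac{19325}{2268}+\tfrac{85}{9}\nu+27\nu^2,\ \ \tfrac{1865}{224}-\tfrac{2005}{48}\nu,\ \ \tfrac{1163}{224}-\tfrac{1297}{96}\nu+\tfrac{2849}{144}\nu^2\right\rangle_+ . \tag{5}
$$

### B. Subdominant modes

To the order that we need, the moduli of the modes of Refs. [7,8] take the form

$$
\eta_{\ell m}=w_{\ell m}\left[1+2\pi m v^3\left(1-\tfrac12\nu v^2\right)\right]g_{\ell m}^2 , \tag{6}
$$

where the bracket is the tail factor and $g_{\ell m}$ is real. The weights are

$$
\begin{gathered}
w_{21}=\tfrac{1}{36}v^2,\quad w_{33}=\tfrac{1215}{896}v^2,\quad w_{31}=\tfrac{1}{8064}v^2,\quad w_{32}=\tfrac{5}{63}v^4,\\
w_{44}=\tfrac{1280}{567}v^4,\quad w_{42}=\tfrac{5}{3969}v^4,\quad w_{43}=\tfrac{729}{4480}v^6,\quad w_{41}=\tfrac{1}{282240}v^6 .
\end{gathered}
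$$

No other mode contributes spin terms at $v^8$. The $\ell=5$ modes with odd $m$ have weight $v^6$, but acquire spin terms only at relative order $v^3$. All remaining modes have weight $v^8$ or smaller, and are spin-independent at leading order.

We list only those terms of $g_{\ell m}$ that can contribute to the $v^8$ coefficient at linear or quadratic order in the spins:

$$
\begin{aligned}
g_{21}={}&\delta-\tfrac32a_-v+\delta\left(-\tfrac{17}{28}+\tfrac57\nu\right)v^2+\left[-\tfrac{43}{14}\delta a_++\left(\tfrac{18}{7}+\tfrac{33}{14}\nu\right)a_-\right]v^3+\left\langle\tfrac32,1,\tfrac12\right\rangle_-v^4\\
&+\left[\left(-\tfrac{331}{504}+\tfrac{193}{63}\nu\right)\delta a_++\left(-\tfrac{131}{72}+\tfrac{5483}{504}\nu+\tfrac{179}{126}\nu^2\right)a_-\right]v^5\\
&+\left\langle\tfrac{211}{224}-\tfrac{3}{14}\nu,\ \tfrac{557}{112}-\tfrac{3557}{168}\nu,\ \tfrac{99}{224}-\tfrac{13}{7}\nu\right\rangle_-v^6,
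\end{aligned}\tag{7}
$$

$$
\begin{aligned}
g_{33}={}&\delta+\delta(-4+2\nu)v^2+\left[-\tfrac74\delta a_++\left(-\tfrac14+\tfrac52\nu\right)a_-\right]v^3+\left\langle\tfrac32,0,0\right\rangle_-v^4\\
&+\left\langle-\tfrac{19}{4}+3\nu,\ \tfrac52-14\nu,\ \tfrac14-\tfrac32\nu\right\rangle_-v^6,
\end{aligned}\tag{8}
$$

$$
\begin{aligned}
g_{31}={}&\delta-\delta\left(\tfrac83+\tfrac23\nu\right)v^2+\left[\tfrac14\delta a_++\left(-\tfrac94+\tfrac{13}{2}\nu\right)a_-\right]v^3+\left\langle\tfrac32,-4,0\right\rangle_-v^4\\
&+\left\langle-\tfrac{101}{12}-\tfrac{11}{3}\nu,\ \tfrac{33}{2}-\tfrac{58}{3}\nu,\ -\tfrac{11}{4}-\tfrac{11}{2}\nu\right\rangle_-v^6,
\end{aligned}\tag{9}
$$

$$
\begin{aligned}
g_{32}={}&1-3\nu+(a_+-\delta a_-)v+\left[\left(-\tfrac{13}{2}+\tfrac{73}{6}\nu\right)a_++\left(\tfrac{23}{6}+\tfrac{13}{6}\nu\right)\delta a_-\right]v^3\\
&+\left\langle\tfrac56-6\nu,\ 1,\ \tfrac16-\tfrac83\nu\right\rangle_+v^4,
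\end{aligned}\tag{10}
$$

$$
g_{44}=(1-3\nu)(1+2a_+^2v^4),\qquad g_{42}=g_{44}+\left\langle\tfrac32,-3,\tfrac32\right\rangle_+v^4, \tag{11}
$$

$$
g_{43}=g_{41}=\delta(1-2\nu)+\tfrac54\left[\delta a_+-(1-2\nu)a_-\right]v . \tag{12}
$$

Appendix A converts the published factorized modes to Eqs. (7) and (8). It also derives Eqs. (9), (11) and (12), and the $v$ and $v^4$ terms of Eq. (10).

### C. The dominant mode to 3.5PN order

The nonspinning amplitude $A_0$ is the real part of Eq. (11) of Ref. [2]. The imaginary part begins at $v^5$, so it changes the modulus only at $v^{10}$. We need

$$
A_0=1+n_2v^2+2\pi v^3+n_4v^4+\pi n_5v^5+\dots,
$$

$$
n_2=-\tfrac{107}{42}+\tfrac{55}{42}\nu,\qquad n_4=-\tfrac{2173}{1512}-\tfrac{1069}{216}\nu+\tfrac{2047}{1512}\nu^2,\qquad n_5=-\tfrac{107}{21}+\tfrac{34}{21}\nu .
$$

Including the spin terms of Ref. [7], we write

$$
\begin{aligned}
A={}&A_0+s_3v^3+a_+^2v^4+s_5v^5+(2\pi s_3+q_6)v^6\\
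&+\left[s_7+2\pi a_+^2+\tfrac23a_+^2(a_+-\delta a_-)\right]v^7+(s_8+q_8+k_8)v^8+O(v^9),
\end{aligned}\tag{13}
$$

where

$$
\begin{aligned}
s_3&=-a_+-\tfrac13\delta a_-,\\
s_5&=-\left(\tfrac{163}{126}+\tfrac{46}{63}\nu\right)a_+-\left(\tfrac{157}{126}+\tfrac{22}{21}\nu\right)\delta a_-,\\
q_6&=\left\langle-\tfrac{71}{36}+\tfrac{34}{21}\nu,\ \tfrac{121}{63},\ \tfrac{5}{28}-\tfrac23\nu\right\rangle_+,\\
s_7&=\left(\tfrac{1061}{168}+\tfrac{4043}{168}\nu+\tfrac{499}{168}\nu^2\right)a_++\left(\tfrac{241}{216}+\tfrac{5135}{1512}\nu-\tfrac{79}{72}\nu^2\right)\delta a_- .
\end{aligned}\tag{14}
$$

The 4PN terms $s_8$, $q_8$ and $k_8$ are linear, quadratic and quartic in the spins. There is no cubic term. In each $w_{\ell m}g_{\ell m}^2$ odd powers of spin come with odd powers of $v$, and the cubic terms start at $v^7$, so their tail starts at $v^{10}$. The flux likewise has no cubic term at $v^8$.

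## IV. The amplitude at 4PN order

### A. Spin-spin term

The tail factor multiplies quadratic spin terms only at odd powers of $v$, so it plays no part here. Let $g^{(k)}$ be the coefficient of $v^k$ in Eqs. (7)–(12). Each mode contributes its numerical weight times

$$
\begin{array}{ll}
2g^{(0)}g^{(6)}+2g^{(1)}g^{(5)}+2g^{(2)}g^{(4)}+(g^{(3)})^2 &\text{for }(2,1),(3,3),(3,1),\\[2pt]
2g^{(0)}g^{(4)}+2g^{(1)}g^{(3)} &\text{for }(3,2),(4,4),(4,2),\\[2pt]
(g^{(1)})^2 &\text{for }(4,3),(4,1).
\end{array}\tag{15}
$$

The results are collected in Table I.

**Table I.** Quadratic-in-spin part of the $v^8$ coefficient of $\eta_{\ell m}$. Here $K=28705/112896$.

| Modes | $a_+^2$ | $\delta a_+a_-$ | $a_-^2$ |
|---|---|---|---|
| $(2,1)$ | $\frac{7445}{28224}-\frac{7109}{7056}\nu-\frac{4}{21}\nu^2$ | $-\frac{2995}{21168}-\frac{12659}{7056}\nu$ | $\frac{29041}{84672}-\frac{28955}{42336}\nu+\frac{7817}{21168}\nu^2$ |
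| $(3,3)+(3,1)$ | $-\frac{1209833}{48384}+\frac{468883}{4032}\nu-\frac{12301}{189}\nu^2$ | $\frac{192889}{24192}-\frac{602837}{12096}\nu$ | $\frac{12301}{16128}-\frac{4883}{576}\nu+\frac{33275}{1344}\nu^2$ |
| $(3,2)$ | $-\frac{170}{189}+\frac{110}{189}\nu+\frac{20}{7}\nu^2$ | $\frac{340}{189}-\frac{130}{63}\nu$ | $-\frac{110}{189}+\frac{100}{63}\nu+\frac{500}{189}\nu^2$ |
| $(4,4)+(4,2)$ | $\frac{5125}{567}-\frac{71735}{1323}\nu+\frac{35860}{441}\nu^2$ | $-\frac{10}{1323}(1-3\nu)$ | $\frac{5}{1323}(1-3\nu)$ |
| $(4,3)+(4,1)$ | $K(1-4\nu)$ | $-2K(1-2\nu)$ | $K(1-2\nu)^2$ |
| Sum | $-\frac{9269}{567}+\frac{106945}{1764}\nu+\frac{25001}{1323}\nu^2$ | $\frac{385877}{42336}-\frac{1114613}{21168}\nu$ | $\frac{33095}{42336}-\frac{364193}{42336}\nu+\frac{87061}{3024}\nu^2$ |

Subtracting the sum from Eq. (5) gives the corresponding coefficient of $A^2$,

$$
N_{\rm SS}=\left\langle\tfrac{5917}{756}-\tfrac{30095}{588}\nu+\tfrac{10720}{1323}\nu^2,\ \ -\tfrac{2087}{2646}+\tfrac{28801}{2646}\nu,\ \ \tfrac{23339}{5292}-\tfrac{25973}{5292}\nu-\tfrac{1702}{189}\nu^2\right\rangle_+ . \tag{16}
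$$

Squaring Eq. (13) shows that

$$
N_{\rm SS}=2\left(q_8+n_2q_6+n_4a_+^2+s_3s_5\right), \tag{17}
$$

and from Eq. (14),

$$
\begin{aligned}
n_2q_6&=\left\langle\tfrac{7597}{1512}-\tfrac{70991}{10584}\nu+\tfrac{935}{441}\nu^2,\ \ -\tfrac{12947}{2646}+\tfrac{6655}{2646}\nu,\ \ -\tfrac{535}{1176}+\tfrac{6817}{3528}\nu-\tfrac{55}{63}\nu^2\right\rangle_+,\\
s_3s_5&=\left\langle\tfrac{163}{126}+\tfrac{46}{63}\nu,\ \ \tfrac{317}{189}+\tfrac{244}{189}\nu,\ \ \tfrac{157}{378}-\tfrac{248}{189}\nu-\tfrac{88}{63}\nu^2\right\rangle_+ .
\end{aligned}\tag{18}
$$

Solving Eq. (17) gives our main result:

$$
\boxed{\begin{aligned}
q_8={}&\left(-\frac{209}{216}-\frac{7391}{504}\nu+\frac{97}{168}\nu^2\right)a_+^2+\left(\frac{79}{28}+\frac{1237}{756}\nu\right)\delta a_+a_-\\
&+\left(\frac{1697}{756}-\frac{83}{27}\nu-\frac{422}{189}\nu^2\right)a_-^2 .
\end{aligned}}\tag{19}
$$

The limit of a test mass in Kerr spacetime fixes only one combination of these eight coefficients.

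### B. Spin-orbit term

At $v^8$, terms linear in the spins arise only through the tail factor. Let $\lambda^{(k)}_{\ell m}$ be the linear-in-spin coefficient of $v^k$ in $w_{\ell m}g_{\ell m}^2$. The relevant ones are

$$
\begin{gathered}
\lambda^{(3)}_{21}=-\tfrac{1}{12}\delta a_-,\qquad
\lambda^{(5)}_{21}=-\tfrac{43}{252}\delta^2a_++\left(\tfrac{65}{336}+\tfrac{\nu}{14}\right)\delta a_-,\\
\lambda^{(5)}_{33}=\tfrac{1215}{448}\delta g^{(3)}_{33},\qquad
\lambda^{(5)}_{31}=\tfrac{1}{4032}\delta g^{(3)}_{31},\qquad
\lambda^{(5)}_{32}=\tfrac{10}{63}(1-3\nu)(a_+-\delta a_-).
\end{gathered}
$$

By Eq. (6) the subdominant modes contribute

$$
2\pi\sum{}'m\lambda^{(5)}_{\ell m}-\pi\nu\lambda^{(3)}_{21}=\pi\left[\left(-\tfrac{113633}{4032}+\tfrac{12697}{112}\nu\right)a_++\left(-\tfrac{17407}{4032}+\tfrac{86315}{2016}\nu\right)\delta a_-\right].
$$

We subtract this from Eq. (4) and compare with the square of Eq. (13):

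$$
\tfrac{\pi}{63}\left[(632-1070\nu)a_+-(200+706\nu)\delta a_-\right]=2s_8+4\pi s_5+2\pi(2n_2+n_5)s_3 .
$$

Therefore

$$
s_8=-\frac{\pi}{63}\left[(163+176\nu)a_++(157+132\nu)\delta a_-\right]. \tag{20}
$$

### C. Quartic term

Ref. [5] gives the modes at leading PN order for every power of spin. For the $(2,2)$ mode its result is

$$
k_8=0 . \tag{21}
$$

The reason is short. At leading order and at even orders in spin, the relative motion in the orbital plane is governed by the potential $-(r^2-a_+^2)^{-1/2}$, with $r$ in units of $M$ [17]. Circular orbits then have $r^2=v^{-4}+a_+^2$. The spin-induced multipoles are axisymmetric, so the $m=2$ part of the mass quadrupole is proportional to $\nu r^2$. This sector of the amplitude is therefore exactly $v^4r^2=1+a_+^2v^4$.

Equations (13), (14) and (19)–(21), with $A_0$ from Ref. [2], give the complete 4PN amplitude.

### D. Factorized amplitude

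EOB models write $A=\hat E\,|T_{22}|\,\rho_{22}^2$, where $T_{22}$ is the resummed tail factor [13,14]. The effective energy is $\hat E=1+e+\nu e^2/2$, where $M\nu e$ is the binding energy. From the binding energy in Ref. [4], the terms that matter here are

$$
\hat E=1-\tfrac12v^2+\left(\tfrac38+\tfrac\nu6\right)v^4-\tfrac12e_3v^5+\tfrac12a_+^2v^6-\left(\tfrac12e_6+\tfrac14\nu a_+^2\right)v^8, \tag{22}
$$

$$
e_3=\tfrac13(7a_++\delta a_-),\qquad e_6=\left\langle-\tfrac{25}{36}+\tfrac56\nu,\ -\tfrac{55}{18},\ \tfrac{5}{36}+\tfrac{10}{9}\nu\right\rangle_+ .
$$

The term $s_8$ is absorbed entirely by $|T_{22}|$, as we verify in Sec. V. After division by $\hat E$, the quadratic-in-spin coefficient of $v^8$ in $\rho_{22}^2$ is

$$
\left\langle-\tfrac{2131}{756}-\tfrac{7061}{504}\nu+\tfrac{97}{168}\nu^2,\ \ \tfrac{107}{63}+\tfrac{1237}{756}\nu,\ \ \tfrac{1775}{756}-\tfrac{71}{27}\nu-\tfrac{422}{189}\nu^2\right\rangle_+ .
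$$

To take the square root we use the known lower-order coefficients [7,13,14], keeping only the spin-spin part of $\rho^{(6)}$:

$$
\begin{aligned}
\rho^{(2)}&=-\tfrac{43}{42}+\tfrac{55}{84}\nu,\qquad \rho^{(3)}=\tfrac12s_3,\qquad
\rho^{(4)}=-\tfrac{20555}{10584}-\tfrac{33025}{21168}\nu+\tfrac{19583}{42336}\nu^2+\tfrac12a_+^2,\\
\rho^{(5)}&=-\left(\tfrac{52}{63}+\tfrac{19}{504}\nu\right)a_+-\left(\tfrac{50}{63}+\tfrac{209}{504}\nu\right)\delta a_-,\qquad
\rho^{(6)}=\left\langle-\tfrac{151}{252}+\tfrac{27}{56}\nu,\ \tfrac{221}{252},\ \tfrac{19}{252}-\tfrac{5}{18}\nu\right\rangle_+ .
\end{aligned}
$$

The full spin dependence of the 4PN coefficient of $\rho_{22}$ is then

$$
\boxed{\begin{aligned}
\rho^{(8)}_{\rm spin}={}&\left(-\frac{31001}{21168}-\frac{8401}{1568}\nu-\frac{21869}{84672}\nu^2\right)a_+^2+\left(\frac{12835}{10584}+\frac{641}{21168}\nu\right)\delta a_+a_-\\
&+\left(\frac{5921}{5292}-\frac{3145}{2646}\nu-\frac{995}{1512}\nu^2\right)a_-^2-\frac18a_+^4 .
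\end{aligned}}\tag{23}
$$

SEOBNRv5 uses the test-mass value of this coefficient, with the Kerr parameter replaced by $S$ [9]. For equal masses and equal spins $\chi$, that prescription gives a quadratic term $+0.217\chi^2$. Equation (23) gives $-2.820\chi^2$.

### E. Drift of the masses and spins

Some applications label a waveform by the masses and spins at infinite separation. The conversion follows the usual treatment of horizon absorption [6,18].

Let $b_i=\chi_i(1+3\chi_i^2)$. The leading horizon torque is $\dot S_i=-\frac85M\nu^2X_i^3b_iv^{12}$, with $\dot m_i=\dot\psi\,\dot S_i$ [19]. Dividing by $\dot v=32\nu v^9/(5M)$ and integrating from $v=0$ gives

$$
\Delta a_i=-\tfrac{1}{16}\nu X_i^2b_iv^4,\qquad \Delta m_i/m_i=-\tfrac{1}{28}\nu X_i^2b_iv^7 ,
$$

with relative corrections $O(v^2)$. At fixed $\omega$ we have $|h_{22}|\propto m_1m_2M^{-1/3}A$, and $\partial s_3/\partial a_i=-\frac23(1+X_i)$. If the asymptotic parameters are used in Eqs. (1) and (13), one must therefore add to $A$

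$$
\nu\sum_iX_i^2b_i\left[\frac{1+9X_i}{168}\,v^7-\frac{a_+}{8}\,v^8\right]. \tag{24}
$$

## V. Consistency of the results

*Test-mass limit.* For $\nu=0$, $\delta=1$ and $a_+=a_-=a$, Eq. (23) gives

$$
\rho^{(8)}_{\rm spin}=\frac{-31001+25670+23684}{21168}\,a^2-\frac{a^4}{8}=\frac{18353}{21168}\,a^2-\frac{a^4}{8}.
$$

This is the value that Pan *et al.* obtained from the Teukolsky equation [14]. We did not use it in the derivation.

*The previous spin-spin order.* The same subtraction at $v^6$ must return the directly computed $q_6$ for all mass ratios. The total flux [4] and the subdominant modes give, respectively,

$$
\left\langle-\tfrac{3839}{1008}-\tfrac{43}{4}\nu,\ \tfrac{671}{144},\ \tfrac{13}{36}-\tfrac{173}{72}\nu\right\rangle_+
\quad\text{and}\quad
\left\langle\tfrac{4265}{1008}-\tfrac{465}{28}\nu,\ \tfrac{17}{112},\ -\tfrac{3}{28}-\tfrac58\nu\right\rangle_+ .
$$

Their difference is $\langle-\frac{1013}{126}+\frac{41}{7}\nu,\ \frac{284}{63},\ \frac{59}{126}-\frac{16}{9}\nu\rangle_+$. This equals $2q_6+2n_2a_+^2+s_3^2$, as required.

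*The tail.* The leading tail multiplies the $(2,2)$ source amplitude by $1+2\pi v^3(1+\nu e)$, where $e$ contains the terms $-\frac12v^2-\frac12e_3v^5$. This predicts

$$
s_8=2\pi\left[s_5-\tfrac12\nu(s_3+e_3)\right]=2\pi\left(s_5-\tfrac23\nu a_+\right),
$$

which agrees with Eq. (20) for all mass ratios.

*Denominators.* Six of the eight coefficients in Eq. (16) have a factor $7^2$ in the denominator. All six factors cancel in Eq. (19). This is only an indicative check, but it tests the $\nu$-dependent terms that the test-mass limit cannot reach.

## VI. Late inspiral comparison with numerical amplitudes

The spinning binaries of Ref. [1] have equal masses and equal spins $\chi$, so that $\nu=1/4$, $a_+=\chi$ and $a_-=0$. The 4PN spin terms reduce to

$$
s_8+q_8=-\frac{23\pi}{7}\chi-\frac{111227}{24192}\chi^2 . \tag{25}
$$

With $L=\ln(16v^2)$, the full amplitude is

$$
\begin{aligned}
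A\simeq{}&1-2.2202v^2+(6.2832-\chi)v^3+(-2.5898+\chi^2)v^4-(14.736+1.476\chi)v^5\\
&+(42.185-4.076L-6.283\chi-1.567\chi^2)v^6\\
&+(-13.923+12.517\chi+6.283\chi^2+0.667\chi^3)v^7\\
&+(-85.472+14.717L-10.322\chi-4.598\chi^2)v^8 .
\end{aligned}\tag{26}
$$

Let $A_{\rm H}$ be this series truncated at the orders used in Ref. [1]: 3PN for the nonspinning terms and 2PN for the spin terms. Table II evaluates the two series at two frequencies.

**Table II.** Excess of $A_{\rm H}$ over the 4PN amplitude, and the fraction of the 4PN amplitude supplied by Eq. (25). The last column is the excess of PN over NR reported in Ref. [1]. It is an average over the ten cycles ending at $M\omega=0.1$, with an uncertainty of about 1%.

| $\chi$ | Excess, $M\omega=0.07$ | Excess, $M\omega=0.1$ | 4PN spin terms, $M\omega=0.1$ | Ref. [1] |
|---|---|---|---|---|
| $-0.85$ | 0.8% | 2.3% | $+0.19\%$ | 2.5% |
| $0$ | 1.7% | 4.1% | $0$ | 3% |
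| $+0.85$ | 2.6% | 5.9% | $-0.47\%$ | 4% |

The higher-order terms lower the amplitude in every case, and do so most for large aligned spins. This is the pattern found in Ref. [1]. Most of the change comes from previously known terms. The 4PN spin terms strengthen the trend, and shift the amplitude by up to half a percent.

The comparison is qualitative, for three reasons.

- The NR values are averages over a range of frequencies.
- Our $A_{\rm H}$ uses the complete 2PN term $a_+^2$, whose self-spin part may differ from the expressions available to Ref. [1].
- At $M\omega=0.1$ the nonspinning 4PN term alone is almost 3% of the amplitude, so the series has not settled at the percent level there.

## Discussion

We have obtained the NNLO spin-spin term in the amplitude of the dominant mode, Eq. (19). With the other terms collected here, it completes that amplitude at 4PN order for quasi-circular, non-precessing black-hole binaries. This is two PN orders beyond the spin terms used in Ref. [1], and half an order beyond Ref. [7]. The amplitude and phase of the dominant mode are now both known through 4PN order, including spins.

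Equation (23) can be inserted directly into EOB models. By construction, together with the subdominant modes of Ref. [7], it makes the spin terms of their mode-summed flux correct through 4PN order for all mass ratios. Whether this improves a calibrated model must be tested against NR data.

Our result rests on the flux of Ref. [4], which to our knowledge has been calculated only once for general mass ratios. A direct calculation of the NNLO spin-spin mass quadrupole could be compared with Eq. (19), and would then also test that flux. Extending the method to 4.5PN order will require the next spin-orbit terms in both the flux and the leading subdominant modes.

## Appendix A: The subdominant modes

### 1. The $(2,1)$ and $(3,3)$ modes

In factorized form, $g_{21}=\hat L\,\delta f_{21}$ and $g_{33}=\hat E\,\delta f_{33}$. Here $\hat E$ is given by Eq. (22), and $\hat L$ is the orbital angular momentum divided by its Newtonian value. It follows from the binding energy and the relation $dE=\dot\psi\,dL$:

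$$
\hat L=1+\left(\tfrac32+\tfrac\nu6\right)v^2-\tfrac54e_3v^3+\left(\tfrac{27}{8}-\tfrac{19}{8}\nu+\tfrac{\nu^2}{24}+a_+^2\right)v^4-\tfrac78e_5v^5-\tfrac45e_6v^6,
$$

with $e_5=(\frac{11}{2}-\frac{61}{18}\nu)a_++(\frac52-\frac{\nu}{18})\delta a_-$. We again omit terms that do not contribute.

Refs. [7,9] use the variables $\chi_{S,A}=(\chi_1\pm\chi_2)/2$. The quadratic-in-spin $v^6$ coefficients are

$$
\begin{aligned}
f_{21}^{(6)}={}&\left(\tfrac{4163}{252}-\tfrac{9287}{1008}\nu+\tfrac57\nu^2\right)\chi_A^2+\left(\tfrac{4163}{252}-\tfrac{2633}{1008}\nu+\tfrac{139}{72}\nu^2\right)\chi_S^2\\
&+\left(\tfrac{4163}{126}-\tfrac{1636}{21}\nu+\tfrac{9487}{504}\nu^2\right)\frac{\chi_A\chi_S}{\delta},\\
f_{33}^{(6)}={}&\left(-\tfrac74+\tfrac{11}{2}\nu-12\nu^2\right)\chi_A^2+\left(-\tfrac74-\tfrac{27}{2}\nu+6\nu^2\right)\chi_S^2+\left(-\tfrac72-\nu+44\nu^2\right)\frac{\chi_A\chi_S}{\delta}.
\end{aligned}
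$$

The $\nu^2$ terms of $f_{21}^{(6)}$ are the corrected values of Ref. [7], which differ from those in earlier EOB models. Substituting $4\nu\chi_S=a_+-\delta a_-$ and $4\nu\chi_A=a_--\delta a_+$ in these and the lower-order terms gives

$$
\begin{aligned}
\delta f_{21}={}&\delta-\tfrac32a_-v+\delta\left(-\tfrac{59}{28}+\tfrac{23}{42}\nu\right)v^2+\left[-\tfrac{13}{84}\delta a_++\left(\tfrac{110}{21}+\tfrac{79}{84}\nu\right)a_-\right]v^3+\left\langle\tfrac12,-\tfrac{27}{8},-\tfrac18\right\rangle_-v^4\\
&+\left[\left(-\tfrac{443}{252}+\tfrac{1735}{1008}\nu\right)\delta a_++\left(-\tfrac{3331}{1008}-\tfrac{13}{504}\nu+\tfrac{613}{1008}\nu^2\right)a_-\right]v^5\\
&+\tfrac{1}{2016}\left\langle2605-360\nu,\ 31421-6821\nu,\ -722-973\nu\right\rangle_-v^6,\\[4pt]
\delta f_{33}={}&\delta+\delta\left(-\tfrac72+2\nu\right)v^2+g^{(3)}_{33}v^3+\tfrac32\delta a_+^2v^4+\left\langle-\tfrac92+3\nu,\ \tfrac52-14\nu,\ \tfrac14-\tfrac32\nu\right\rangle_-v^6 .
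\end{aligned}
$$

Multiplying by $\hat L$ and $\hat E$ gives Eqs. (7) and (8).

### 2. Leading-order terms

Set $M=1$ and let $\Omega=v^3$. We use harmonic coordinates and the covariant spin condition. The bodies lie at signed radii $y_i=Y_i/v^2$, with

$$
Y_1=X_2\hat r+Z,\qquad Y_2=-X_1\hat r+Z,\qquad Z=-\nu a_-v^3,
$$

$$
\hat r=1-\left(1-\tfrac\nu3\right)v^2-\tfrac16(5a_+-\delta a_-)v^3+\tfrac12a_+^2v^4 . \tag{A1}
$$

These are the standard circular orbits with the 1PN, leading spin-orbit and leading spin-spin corrections [20]. The leading-order source moments, Eq. (3.19) of Ref. [7], give

$$
\begin{gathered}
\nu g_{32}=\sum_iX_i\left(Y_i^4+2a_ivY_i^2+2a_i^2v^4Y_i^2\right),\qquad
\nu g_{44}=\sum_iX_iY_i^4,\\
\nu g_{42}=\sum_iX_i\left(Y_i^4+6a_i^2v^4Y_i^2\right),\qquad
\nu g_{43}=\nu g_{41}=-\sum_iX_i\left(Y_i^5+\tfrac52a_ivY_i^3\right).
\end{gathered}
$$

Inserting Eq. (A1) yields Eqs. (11) and (12), and the $v$ and $v^4$ terms of Eq. (10). The $v^3$ term of Eq. (10) is of next-to-leading order, and we take it from Ref. [7].

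### 3. The $(3,1)$ mode

Both $g_{31}$ and $g_{33}$ come from the mass octupole. Their difference is simple, because the higher-order corrections to the orbit cancel in it.

In cylindrical coordinates $(\varrho,\varphi,z)$, take the harmonic polynomial

$$
P=(\varrho^3-\beta\varrho z^2)e^{-im\varphi},\qquad m^2=9-2\beta .
$$

The values $\beta=0$ and $\beta=4$ select $m=3$ and $m=1$. Write the 1PN metric as $g_{00}=-e^{-2U}$, $g_{0j}=-4U_j$, $g_{jk}=e^{2U}\delta_{jk}$. The Blanchet–Damour octupole [21], contracted with $P$, is the first-order change of the matter Lagrangian under the corotating perturbation

$$
U^e=P\left(1-\tfrac{1}{18}m^2\Omega^2|\mathbf x|^2\right),\qquad
U^e_j=-\tfrac{7}{36}im\Omega\left(x_jP-\tfrac17|\mathbf x|^2\partial_jP\right).
$$

Let $\mathbf u=\boldsymbol\Omega\times\mathbf x$. The field-dependent part of the pole-dipole-quadrupole Lagrangian [20] of a black hole on a circular orbit is, to the required order,

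$$
\begin{aligned}
L_i/X_i={}&U-\tfrac12U^2+\tfrac32u^2U-4u^jU_j+2a_i\left[\Omega\varrho\,\partial_\varrho U-(\nabla\times\mathbf U)_z\right]\\
&-\tfrac12a_i^2\left[\left(1-3U+\tfrac32u^2\right)\partial_z^2U-4u^j\partial_z^2U_j+\nabla U\cdot(\nabla U+\Omega^2\boldsymbol\varrho)\right].
\end{aligned}
$$

The perturbation satisfies $u^jU^e_j=m^2\Omega^2|\mathbf x|^2P/36$, and in the orbital plane $(\nabla\times\mathbf U^e)_z=m^2\Omega P/4$. Terms proportional to $P$ or $\partial_\varrho P$ at the body, with $m$-independent coefficients, are the same for the two modes. The remaining terms in the change of $L_i/X_i$ are

$$
-\tfrac16m^2\Omega^2y_i^5-\tfrac12m^2a_i\Omega y_i^3+a_i^2\left[\beta y_i\left(1-3U+\tfrac32\Omega^2y_i^2\right)+\tfrac16m^2(1-\beta)\Omega^2y_i^3\right], \tag{A2}
$$

where $U=(1-X_i)v^2$ is the potential of the companion.

One further term enters at relative order $v^6$. It is the nonlinear $S_1S_2$ contribution, for which the spins may be treated as static. In the Kaluza–Klein form of the stationary field equations [22], the gravitomagnetic field $\mathbf B$ has the Lagrangian $\int e^{-4U}(B^2/32\pi+\mathbf s\cdot\mathbf B/2)\,d^3x$, where $\mathbf s$ is the spin density. The unperturbed solution is

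$$
\mathbf B=-8\pi\mathbf s+\nabla(\Phi_1+\Phi_2),\qquad \Phi_i=\frac{2S_iz}{|\mathbf x-\mathbf y_i|^3}.
$$

The $S_1S_2$ part of the change under $U\to U+P$ is

$$
-\frac{1}{4\pi}\int P\,\nabla\Phi_1\cdot\nabla\Phi_2\,d^3x=-\frac{2S_1S_2}{|\mathbf y_1-\mathbf y_2|^3}\left[P(\mathbf y_1)+P(\mathbf y_2)\right].
$$

Here we used Green's theorem and $\nabla^2P=0$. The surface term has no finite part, because $\Phi_1\Phi_2$ has no $\ell=3$ component at order $|\mathbf x|^{-4}$. This contribution is again the same for the two modes.

We now take the difference of Eq. (A2) between $\beta=4$ and $\beta=0$, and normalize by the Newtonian octupole:

$$
g_{31}-g_{33}=-\frac1\nu\sum_iX_i\left\{\tfrac43v^2Y_i^5+4a_iv^3Y_i^3+4a_i^2v^4Y_i\left[1-3(1-X_i)v^2+v^2Y_i^2\right]\right\}.
$$

Inserting Eq. (A1), the lower-order terms that we need are

$$
\tfrac43\delta(1-2\nu)v^2+2\left[\delta a_+-(1-2\nu)a_-\right]v^3-4a_+a_-v^4 .
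$$

At $v^6$ the three terms in braces contribute, in turn,

$$
\left\langle\tfrac{10}{3}(1-2\nu),0,0\right\rangle_-,\qquad
\left\langle-5,\ 6-8\nu,\ -1-4\nu\right\rangle_-,\qquad
\left\langle-2,\ 8+\tfrac83\nu,\ -2\right\rangle_- .
$$

Adding all of these to Eq. (8) gives Eq. (9).
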